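\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage{enumerate}
\usepackage[colorlinks,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Risk}{\mathfrak{R}_N}
\newcommand{\eps}{\varepsilon}
\newcommand{\der}{\mathrm{d}}
\newcommand{\clower}{\underline{c}}
\newcommand{\cupper}{\overline{c}}

\title{Minimax rates for high-dimensional multi-reference alignment\\
by pairwise testing}
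\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the minimax rates of Dou, Fan and Zhou for continuous
multi-reference alignment with $K$ Fourier frequencies. In both noise regimes,
the upper bound is reduced to testing one candidate signal against another. In
high noise, the test is linear in the bispectrum, and its power follows from
the Fourier analysis of the Blum--Luby--Rubinfeld linearity test. In low noise,
we split each sample into independent copies, align with one copy, and test
with another. The lower bounds follow from a single application of Assouad's
method. The proof is self-contained, covers all power law decay rates
$\beta \in [0,\frac12)$, and removes the original conditions on the sample size.
\end{abstract}

\tableofcontents

\section{Introduction}

In multi-reference alignment (MRA), one observes noisy copies of a signal, each
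moved by its own hidden rotation, and seeks to recover the signal up to rotation
\citep{bcsz}. The problem is a tractable model for reconstruction in
cryo-electron microscopy. In fixed dimension and high noise, the squared error
for a generic signal is of order $\sigma^6/N$, where $\sigma^2$ is the noise
variance and $N$ is the sample size \citep{perry,bnr}.

\citet{dfz} determined how this error depends on the dimension. They considered
functions on the circle with $K$ Fourier frequencies, of magnitudes
$\asymp k^{-\beta}$ for $k=1,\ldots,K$, and found the minimax risk $\Risk$ in a
high-noise and a low-noise regime, for sufficiently large $N$. The purpose of
this paper is to give a simpler proof of their two main theorems. The proof
yields them in the following stronger form.

\begin{Theorem*}[Informal]
Let $\beta \in [0,\frac12)$, and let $N \geq 1$ be arbitrary.
\begin{enumerate}[(a)]
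\item (High noise) If $\sigma^2 \gtrsim K^{1-2\beta}$, then
$\Risk \asymp \min(K^{4\beta}\sigma^6/N,\;K^{1-2\beta})$.
\item (Low noise) If $\sigma^2 \lesssim K^{1-2\beta}/\log K$, then
$\Risk \asymp \min(K\sigma^2/N,\;K^{1-2\beta})$.
\end{enumerate}
\end{Theorem*}

\noindent The precise statements are Theorems \ref{thm:high} and \ref{thm:low}.
The term $K^{1-2\beta}$ is the risk of the zero estimator. In each regime, the
other term takes over at a sample size that is smaller, by a factor of order
$K\log K$, than the one assumed by \citet{dfz}.

Most of the work in the original proof goes into the analysis of two particular
estimators. The minimax rate does not require this. Because the parameter has
dimension $2K$, a classical argument of Le Cam and Birg\'e reduces the upper
bound to tests between pairs of signals. A test is much easier to design than
an estimator, since it may use both candidates as known templates.

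In high noise, \citet{dfz} invert the bispectrum by least squares on its complex
arguments. Their analysis uses tail bounds for Gaussian chaos, a covariance
bound obtained by Taylor expansion to a growing order, the spectrum of the
design matrix, and an $\ell_\infty$ stability lemma to resolve multiples of
$2\pi$. Our test statistic is linear in the empirical bispectrum, so only its
mean and second moment are needed. The remaining ingredient is an $\ell_2$
stability bound for bispectrum inversion, Lemma \ref{lem:stability}.
\citet[Section 4.2]{dfz} remark that a bound of this type appears harder to
obtain than their $\ell_\infty$ bound. On a cyclic group it is a consequence of
Parseval's identity, and we reduce to that case.

In low noise, \citet{dfz} study the maximum likelihood estimator (MLE). They
bound the empirical Hessian uniformly from below, using Laplace approximations
and bounds on suprema of Gaussian processes, and they return to the method of
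moments when the noise is very small. They avoid aligning the samples because
alignment leaves a bias that does not vanish with $N$. For a test, this bias
matters only through its \emph{difference} under the two hypotheses, and one
application of Cauchy--Schwarz shows that the difference is small. This gives
one argument for the entire low-noise regime.

Our estimator searches over a net of exponential size, and serves only to
establish the rates. We do not recover the additional results of \citet{dfz} on
the performance of their specific estimators, or their lower bound for noise
levels between the two regimes.

\subsection{Further related literature}

We know of no proof of these rates other than that of \citet{dfz}. The general
tools that we combine are all known. The passage from tests to estimators is
due to \citet{lecam} and \citet{birge83}, and we use the selection rule of
\citet{birge06}. \citet{doss} applied this theory, together with moment
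comparisons, to finite Gaussian mixtures in high dimensions. Splitting a
Gaussian observation by adding independent noise is a standard device
\citep{nemirovski,leiner}. The logarithmic transform in Section \ref{sec:high}
is that of \citet{catoni}.

Bispectrum inversion for MRA was studied by \citet{bendory} and \citet{perry}.
The linearity test is due to \citet{blr}, and its Fourier analysis to
\citet{bchks}; see \citet{moore} for unitary-valued functions on finite groups.
In work on trace reconstruction, \citet{bvw} also use a linearity testing lemma
to show that sequences with similar second and third order statistics are close
to shifts of each other. For discrete MRA in low noise, \citet{romanov} combine
a search over a net with template matching, which in that model recovers most
shifts exactly.

Our lower bound is a streamlined version of the one in \citet{dfz}. We keep
their hypercube of high-frequency phases, the $\chi^2$ expansion that they adapt
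from \citet{bnr}, and their observation that one index in a zero-sum tuple is
determined by the others. It becomes shorter because we bound only the sum of
the divergences over the edge directions of the hypercube.

\subsection{Outline}

Section \ref{sec:model} states the model and results. Section \ref{sec:prelim}
collects elementary facts and reduces estimation to testing. Sections
\ref{sec:high} and \ref{sec:low} construct the tests in high and low noise, and
Section \ref{sec:lower} proves the lower bounds. Each of the last three sections
relies on one calculation, which is carried out in the corresponding appendix.

\subsection{Notation}

We equip $\C^K$ with the real inner product
$\langle x,x' \rangle=\Re\sum_k x_k\overline{x_k'}$ and its norm $\|\cdot\|$.
A standard Gaussian vector in $\C^K$ has i.i.d.\ $\mathcal{N}(0,1)$ real and
imaginary parts. The Hellinger distance is defined by
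$H(P,Q)^2=\int(\sqrt{\der P}-\sqrt{\der Q})^2$. It does not increase under
marginalization, and the total variation distance between $P^{\otimes N}$ and
$Q^{\otimes N}$ is at most $\sqrt{N}H(P,Q)$. The sub-Gaussian norm is
$\|X\|_{\psi_2}=\inf\{b>0:\E e^{X^2/b^2} \leq 2\}$. For a universal $C$ and all
$\lambda \in \R$, it satisfies
\begin{equation}\label{eq:subg}
(\E X^4)^{1/4} \leq C\|X\|_{\psi_2}, \qquad
\E e^{\lambda(X-\E X)} \leq \exp\big(C\lambda^2\|X\|_{\psi_2}^2\big)
\end{equation}
\citep[Proposition 2.5.2 and Lemma 2.6.8]{vershynin}.

Constants $C,c>0$ may change from line to line. These constants, and those
implicit in $\asymp$, depend only on the parameters $\beta,\clower,\cupper$
introduced below, and in high-noise statements also on $c_0$. They never depend
on the constant $C_1$ of Theorem \ref{thm:low}.

\section{Model and main results}\label{sec:model}

We use the sequence form of the model of \citet{dfz}, writing the cosine and
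sine coefficients at frequency $k$ as one complex number $\theta_k$. Let
$K \geq 2$. Rotation of the circle by an angle $a$ acts on $\theta \in \C^K$ by
$(g(a)\theta)_k=e^{ika}\theta_k$. The data $y^{(1)},\ldots,y^{(N)}$ are
independent copies of
\begin{equation}\label{eq:model}
y=g(\alpha)\theta+\sigma\eps,
\end{equation}
where $\alpha$ is uniform on $[-\pi,\pi)$, $\eps$ is an independent standard
Gaussian vector, and $\sigma>0$ is known. We write $p_\theta$ for the law of $y$,
which is unchanged if $\theta$ is rotated. The loss is the square of the
pseudometric
\[d(\theta,\theta')=\min_{a \in \R}\|\theta-g(a)\theta'\|.\]
For fixed $\beta \in [0,\frac12)$ and $0<\clower \leq \cupper$, the parameter
space and the minimax risk are
\[\Theta_\beta=\Big\{\theta \in \C^K:\clower k^{-\beta} \leq |\theta_k| \leq
\cupper k^{-\beta} \text{ for all } k\Big\}, \qquad
\Risk=\inf_{\hat\theta}\sup_{\theta \in \Theta_\beta}
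\E_\theta\big[d(\hat\theta,\theta)^2\big].\]

\begin{Theorem}[High noise]\label{thm:high}
Let $c_0>0$ and $\sigma^2 \geq c_0K^{1-2\beta}$. Then for every $N \geq 1$,
\[\Risk \asymp \min\left(\frac{K^{4\beta}\sigma^6}{N},\;K^{1-2\beta}\right).\]
\end{Theorem}

\begin{Theorem}[Low noise]\label{thm:low}
There is a constant $C_1=C_1(\beta,\clower,\cupper)>0$ such that if
$\sigma^2 \leq K^{1-2\beta}/(C_1\log K)$, then for every $N \geq 1$,
\[\Risk \asymp \min\left(\frac{K\sigma^2}{N},\;K^{1-2\beta}\right).\]
\end{Theorem}

Theorems 2.1 and 2.2 of \citet{dfz} assume in addition that
$N \geq C_0K^{6\beta}\sigma^6\log K$ and $N \geq C_0K^{1+2\beta}\sigma^2\log K$,
respectively, and assert that $\Risk$ has the order of the first term in the
minimum. With $C_0=1/\log 2$, these assumptions make the first term at most
$K^{-2\beta}$. Hence both of their theorems follow from the statements above.

\section{Preliminaries}\label{sec:prelim}

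Throughout, we set
\[r=K^{-\beta}, \qquad R^2=Kr^2=K^{1-2\beta}.\]
Since $\beta<\frac12$, we have $\sum_{k \leq K} k^{-2\beta} \asymp R^2$. Thus
every $\theta \in \Theta_\beta$ has $\|\theta\| \asymp R$ and
$\min_k|\theta_k| \geq \clower r$.

\subsection{Bounds for rotations}

Define $\omega(a)=\min(K|a|,1)$ for $|a| \leq \pi$, and extend $\omega$ to be
$2\pi$-periodic.

\begin{Lemma}\label{lem:orbit}
For all $x \in \C^K$, $\theta \in \Theta_\beta$, $a \in \R$, and integers
$n \in [K/3,K]$,
\[\|g(a)x-x\| \leq 2\|x\|\,\omega(a), \qquad
\sum_{k=1}^n |e^{ika}-1|^2|\theta_k|^2 \geq cR^2\omega(a)^2.\]
\end{Lemma}
\begin{proof}
Let $|a| \leq \pi$. The first bound follows from
$|e^{ika}-1| \leq \min(K|a|,2)$. For the second, it suffices to show that the
average of $|e^{ika}-1|^2$ over $k \leq n$ is at least $c\,\omega(a)^2$. If
$|a| \leq \pi/n$, this follows from $|e^{ika}-1| \geq 2k|a|/\pi$. Otherwise
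$n \geq 2$ and $|\frac1n\sum_{k \leq n} e^{ika}| \leq
(n\sin\frac{\pi}{2n})^{-1} \leq 1/\sqrt2$, so the average is at least
$2-\sqrt2$.
\end{proof}

\subsection{Gaussian splitting and change of measure}\label{sec:gaussian}

Let $O$ be a $3 \times 3$ real orthogonal matrix whose first column is
$(1,1,1)^\top/\sqrt3$. Given a sample $y$, draw independent standard Gaussian
vectors $\xi,\xi'$, and apply $\sqrt3\,O$ to the triple
$(y,\sigma\xi,\sigma\xi')$. This produces three \emph{copies}
\begin{equation}\label{eq:copies}
z=g(\alpha)\theta+\sqrt3\sigma\eta, \qquad
z'=g(\alpha)\theta+\sqrt3\sigma\eta', \qquad
z''=g(\alpha)\theta+\sqrt3\sigma\eta'',
\end{equation}
which share the rotation $\alpha$. The noise vectors $\eta,\eta',\eta''$ are
standard Gaussian, and independent of each other and of $\alpha$.

Let $Q_\theta$ be the joint law of $(\alpha,y,\xi,\xi')$, and put
$x=\|\theta-\theta'\|/\sigma$. Conditioning on $\alpha$ leaves a Gaussian shift,
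so
\begin{equation}\label{eq:shift}
\E_\theta\big[(\der Q_{\theta'}/\der Q_\theta)^2\big]=e^{x^2}, \qquad
H(p_\theta,p_{\theta'})^2 \leq H(Q_\theta,Q_{\theta'})^2
=2-2e^{-x^2/8} \leq x^2/4.
\end{equation}
By Cauchy--Schwarz, any real function $X$ of $(\alpha,y,\xi,\xi')$ then satisfies
\begin{align}
\E_{\theta'}X &\leq (\E_\theta X^2)^{1/2}\,
e^{\|\theta-\theta'\|^2/2\sigma^2},\label{eq:com1}\\
|\E_{\theta'}X-\E_\theta X| &\leq \frac{\|\theta-\theta'\|}{2\sigma}
\Big[(\E_\theta X^2)^{1/2}+(\E_{\theta'}X^2)^{1/2}\Big].\label{eq:com2}
\end{align}

\subsection{From tests to estimators}

\begin{Definition}\label{def:sep}
Let $v,\kappa>0$. The model is \emph{$(v,\kappa)$-separable} if, for all
$s,t \in \Theta_\beta$ with $\delta=d(s,t)>0$, there is a real statistic
$U=U(y)$ of one sample such that, for all $\theta \in \Theta_\beta$,
\[\E_\theta e^{U} \leq e^{-\delta^2/v} \;\text{ if } d(\theta,s) \leq
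\kappa\delta, \qquad
\E_\theta e^{-U} \leq e^{-\delta^2/v} \;\text{ if } d(\theta,t) \leq
\kappa\delta.\]
\end{Definition}

\noindent We may let $U$ depend on the copies (\ref{eq:copies}). Indeed,
replacing $U$ by its average over $\xi,\xi'$ preserves both bounds, by Jensen's
inequality. In particular, our final estimator is not randomized.

The next lemma is the Le Cam--Birg\'e argument in the form that we need.

\begin{Lemma}\label{lem:tests}
If the model is $(v,\kappa)$-separable, then
$\Risk \leq C_\kappa\min(Kv/N,R^2)$, where $C_\kappa$ depends only on
$\kappa,\beta,\cupper$.
\end{Lemma}
\begin{proof}
The zero estimator gives the bound $CR^2$. For the other bound, set
$\epsilon^2=Kv/N$, and let $\cS \subset \Theta_\beta$ be a maximal set with
pairwise $d$-distances greater than $\epsilon$. The points of $\cS$ within
$d$-distance $x$ of a given point can each be rotated into the Euclidean ball of
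radius $x$ about that point, where they remain $\epsilon$-separated. Comparing
volumes, there are at most $(1+2x/\epsilon)^{2K}$ of them. In particular, $\cS$
is finite.

For each unordered pair in $\cS$, fix an ordering $(s,t)$ and its statistic $U$.
Say that $t$ beats $s$ if $\sum_m U(y^{(m)})>0$, and that $s$ beats $t$
otherwise. Let $W(s)$ be the largest distance from $s$ to a point that beats it,
or $0$ if there is none. Let $\hat\theta$ minimize $W$ over $\cS$.

Given the true $\theta$, fix $s \in \cS$ with $d(\theta,s) \leq \epsilon$. If
$\hat\theta \neq s$, then one of the two beats the other, so
$d(\hat\theta,s) \leq \max(W(s),W(\hat\theta))=W(s)$. Let
$j \geq j_0:=\lceil\max(3,1/\kappa)\rceil$. There are at most $(2j+3)^{2K}$
points $t \in \cS$ with $j\epsilon<d(s,t) \leq (j+1)\epsilon$. For each of them,
$d(\theta,s) \leq \kappa\,d(s,t)$, so by Markov's inequality $t$ beats $s$ with
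probability at most $e^{-Nj^2\epsilon^2/v}=e^{-Kj^2}$. Hence
\[\E_\theta W(s)^2 \leq \epsilon^2\Big(j_0^2+\sum_{j \geq j_0}(j+1)^2
\big[(2j+3)^2e^{-j^2}\big]^K\Big) \leq C_\kappa\epsilon^2,\]
as the term in square brackets is less than $1$ for $j \geq 3$. Finally,
$d(\hat\theta,\theta) \leq W(s)+\epsilon$.
\end{proof}

\section{Method-of-moments tests}\label{sec:high}

In this section, we show that moments of order two and three separate signals
at the optimal rate in high noise.

\begin{Theorem}\label{thm:sephigh}
If $\sigma^2 \geq c_0R^2$, then the model is $(v,\kappa)$-separable with
$v=C\sigma^6/(Kr^4)$ and $\kappa=c$.
\end{Theorem}

\subsection{Stability of the bispectrum}

Let $\cI=\{(k,l):k,l \geq 1,\;k+l \leq K\}$. The following lemma, proved in
Appendix \ref{app:high}, says that an almost multiplicative sequence is close to
a character.

\begin{Lemma}\label{lem:stability}
Let $u_1,\ldots,u_K \in \C$ have modulus $1$. Then there is $a \in \R$ such that
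\[\sum_{k=1}^K k^{-2\beta}|u_k-e^{ika}|^2 \leq
\frac{C}{K}\sum_{(k,l) \in \cI} k^{-2\beta}|u_ku_l-u_{k+l}|^2.\]
\end{Lemma}

For $x \in \C^K$, define $\tilde x=(\tilde x_0,\ldots,\tilde x_K)$ by
$\tilde x_0=R$ and $\tilde x_k=(k/K)^\beta x_k$ for $k \geq 1$. These weights
give $|\tilde\theta_k| \asymp r$ for all $\theta \in \Theta_\beta$ and
$k \geq 1$. Define
\[B(x,x',x'')=\Big(x_k\,\tilde x'_l\,\overline{\tilde x''_{k+l}}\Big)_{
k \geq 1,\;l \geq 0,\;k+l \leq K}, \qquad B(\theta)=B(\theta,\theta,\theta).\]
The vector $B(\theta)$ is invariant under rotations of $\theta$. Its entries
with $l=0$ form a weighted power spectrum, and those with $(k,l) \in \cI$ form a
weighted bispectrum.

\begin{Lemma}\label{lem:bilip}
For all $s,t \in \Theta_\beta$, we have
$\|B(s)-B(t)\|^2 \asymp Kr^4\,d(s,t)^2$.
\end{Lemma}
\begin{proof}
Since $R^2r^2=Kr^4$, the entries with $l=0$ satisfy
\begin{equation}\label{eq:power}
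|B_{k,0}(s)-B_{k,0}(t)|^2=R^2(k/K)^{2\beta}(|s_k|^2-|t_k|^2)^2
\asymp Kr^4(|s_k|-|t_k|)^2.
\end{equation}
For the upper bound, rotate $t$ so that $h=s-t$ has norm $d(s,t)$. For
$(k,l) \in \cI$, changing one factor at a time gives
\[|B_{k,l}(s)-B_{k,l}(t)| \leq Cr^2|h_k|+Crk^{-\beta}(|h_l|+|h_{k+l}|).\]
The squares sum to at most $C(Kr^4+r^2R^2)\|h\|^2=2CKr^4\|h\|^2$. Together with
(\ref{eq:power}), this proves the upper bound.

For the lower bound, let $u_k$ be the unimodular number with the same argument
as $s_k/t_k$. We use the identity
$|\zeta-\zeta'|^2=(|\zeta|-|\zeta'|)^2+|\zeta||\zeta'|\,
\big|\zeta/|\zeta|-\zeta'/|\zeta'|\big|^2$ for nonzero $\zeta,\zeta' \in \C$.
It shows that, for $(k,l) \in \cI$ and $a \in \R$,
\begin{align*}
|B_{k,l}(s)-B_{k,l}(t)|^2 &\geq cr^4k^{-2\beta}|u_ku_l-u_{k+l}|^2,\\
\|s-g(a)t\|^2 &\leq \sum_k (|s_k|-|t_k|)^2
+C\sum_k k^{-2\beta}|u_k-e^{ika}|^2.
\end{align*}
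Take $a$ from Lemma \ref{lem:stability}. By that lemma, the first line, and
(\ref{eq:power}), both sums in the second line are at most
$C\|B(s)-B(t)\|^2/(Kr^4)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sephigh}}

Let $\hat B=B(z,z',z'')$, using the copies (\ref{eq:copies}). They are
independent given $\alpha$, so $\E_\theta\hat B=B(\theta)$. Moreover, $\hat B$ is
a subvector of $z \otimes \tilde z' \otimes \overline{\tilde z''}$. Given
$\alpha$, the Hermitian second-moment matrix of this tensor is the Kronecker
product of those of its three factors, and each of these has operator norm at
most $R^2+\|\theta\|^2+6\sigma^2 \leq C\sigma^2$. Hence, for all
$\theta \in \Theta_\beta$ and unit vectors $w$,
\begin{equation}\label{eq:secondmoment}
\langle w,B(\theta) \rangle^2 \leq \E_\theta\langle w,\hat B \rangle^2
\leq C\sigma^6.
\end{equation}

Fix $s,t \in \Theta_\beta$ with $\delta=d(s,t)>0$, and set
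\[\gamma=\|B(t)-B(s)\|, \qquad
T=\left\langle \frac{B(t)-B(s)}{\gamma},\;\hat B-\frac{B(s)+B(t)}{2}
\right\rangle.\]
By (\ref{eq:secondmoment}), $\E_\theta T^2 \leq V:=C\sigma^6$ for all
$\theta \in \Theta_\beta$. By Lemma \ref{lem:bilip}, if $\kappa$ is a small
constant and $d(\theta,s) \leq \kappa\delta$, then
$\|B(\theta)-B(s)\| \leq \gamma/4$, and so $\E_\theta T \leq -\gamma/4$. In the
same way, $\E_\theta T \geq \gamma/4$ if $d(\theta,t) \leq \kappa\delta$. Define
\[U=\log(1+\lambda T+\lambda^2T^2/2), \qquad \lambda=\gamma/(4V).\]
For real $x$, both $1 \pm x+x^2/2$ are positive, and their product is
$1+x^4/4 \geq 1$. Hence $e^{\pm U} \leq 1 \pm \lambda T+\lambda^2T^2/2$. Each of
the two expectations in Definition \ref{def:sep} is therefore at most
\[1-\lambda\gamma/4+\lambda^2V/2 \leq e^{-\gamma^2/32V}
\leq e^{-cKr^4\delta^2/\sigma^6}. \tag*{\qed}\]

\begin{proof}[Proof of Theorem \ref{thm:high}, upper bound]
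Apply Lemma \ref{lem:tests} with Theorem \ref{thm:sephigh}, where
$Kv/N=CK^{4\beta}\sigma^6/N$.
\end{proof}

\section{Alignment tests}\label{sec:low}

In low noise, we show that signals can be separated as well, up to constants, as
if the rotations were observed.

\begin{Theorem}\label{thm:seplow}
If $\sigma^2 \leq R^2/(C_1\log K)$ for a sufficiently large
$C_1=C_1(\beta,\clower,\cupper)$, then the model is $(v,\kappa)$-separable with
$v=C\sigma^2$ and $\kappa=c$.
\end{Theorem}

Throughout this section, we assume this bound on $\sigma^2$ and fix
$s,t \in \Theta_\beta$ with $\delta=d(s,t)>0$. Rotating $t$, we may suppose that
$\|s-t\|=\delta$.

\subsection{Estimating the rotation}

Let $G$ be the grid of $M=\lceil KR/\sigma \rceil$ equally spaced angles. Using
the first copy $z$ in (\ref{eq:copies}), define
\[\hat\alpha=\operatorname*{arg\,min}_{a \in G}\;\min_{\theta' \in \{s,t\}}
\|z-g(a)\theta'\|, \qquad \Delta=\alpha-\hat\alpha,\]
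with ties broken by a fixed rule. The next lemma follows from a union bound over
$G$, given in Appendix \ref{app:low}.

\begin{Lemma}\label{lem:align}
Under both $\P_s$ and $\P_t$, we have
$\|\omega(\Delta)\|_{\psi_2} \leq C\sigma/R$.
\end{Lemma}

\subsection{The test statistic}

We align the second copy $z'$ using $\hat\alpha$, and project it onto the
direction from $s$ to $t$:
\[T=\langle g(-\hat\alpha)z',w \rangle, \qquad w=(t-s)/\delta.\]

\begin{Lemma}\label{lem:gap}
For $\theta \in \{s,t\}$, we have
$\|T-\langle \theta,w \rangle\|_{\psi_2} \leq C\sigma$ under $\P_\theta$.
Furthermore, $\E_tT-\E_sT \geq \delta/2$.
\end{Lemma}
\begin{proof}
Let $f_\theta(a)=\langle g(a)\theta-\theta,w \rangle$. Under $\P_\theta$,
\[T=\langle \theta,w \rangle+f_\theta(\Delta)+\sqrt3\sigma Z, \qquad
Z=\langle g(-\hat\alpha)\eta',w \rangle.\]
Here $Z \sim \mathcal{N}(0,1)$, because $\eta'$ is independent of $\hat\alpha$.
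Lemma \ref{lem:orbit} gives $|f_\theta| \leq CR\,\omega$, so the first claim
follows from Lemma \ref{lem:align}.

For the second claim, $\langle t-s,w \rangle=\delta$ gives
\begin{equation}\label{eq:gap}
\E_tT-\E_sT=\delta+\E_t\big[f_t(\Delta)-f_s(\Delta)\big]
+\big[\E_tf_s(\Delta)-\E_sf_s(\Delta)\big].
\end{equation}
We have $|f_t(a)-f_s(a)|=\delta|\langle g(a)w-w,w \rangle| \leq
2\delta\,\omega(a)$. So the middle term is at most $C\delta\sigma/R$ in absolute
value, by Lemma \ref{lem:align}.

To bound the last term, note that $\langle g(a)s,t \rangle$ and
$\langle g(a)s,s \rangle$ are both maximized at $a=0$, the former because
$\|s-t\|=d(s,t)$. Their difference is $\delta f_s(a)$ plus a constant, so
$f_s'(0)=0$. Also $f_s(0)=0$, $|f_s''| \leq K^2\|s\|$, and $|f_s| \leq 2\|s\|$.
These facts give the quadratic bound $|f_s| \leq CR\,\omega^2$. By Lemma
\ref{lem:align} and (\ref{eq:subg}), $f_s(\Delta)$ then has $L^2$ norm at most
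$C\sigma^2/R$ under both $\P_s$ and $\P_t$. Applying (\ref{eq:com2}) with
$X=f_s(\Delta)$, the last term of (\ref{eq:gap}) is also at most
$C\delta\sigma/R$ in absolute value. Since $\sigma^2/R^2 \leq 1/(C_1\log 2)$,
the claim follows for large $C_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:seplow}}

Set $U=\lambda\big(T-\frac12(\E_sT+\E_tT)\big)$, where $\lambda$ is a small
constant times $\delta/\sigma^2$. By Lemma \ref{lem:gap} and (\ref{eq:subg}),
there is a constant $c_1>0$ for which
\[\max\big(\E_se^{2U},\,\E_te^{-2U}\big) \leq
e^{-\lambda\delta/2+C\lambda^2\sigma^2} \leq e^{-4c_1\delta^2/\sigma^2}.\]
Take $\kappa^2=2c_1$, and suppose $d(\theta,s) \leq \kappa\delta$. Rotating
$\theta$ does not change the law of $U$, so we may assume
$\|\theta-s\| \leq \kappa\delta$. Then (\ref{eq:com1}) gives
\[\E_\theta e^U \leq (\E_se^{2U})^{1/2}e^{\kappa^2\delta^2/2\sigma^2}
\leq e^{-c_1\delta^2/\sigma^2}.\]
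The bound for $\E_\theta e^{-U}$ when $d(\theta,t) \leq \kappa\delta$ is the
same. \qed

\begin{proof}[Proof of Theorem \ref{thm:low}, upper bound]
Apply Lemma \ref{lem:tests} with Theorem \ref{thm:seplow}, where
$Kv/N=CK\sigma^2/N$.
\end{proof}

\section{Minimax lower bounds}\label{sec:lower}

We apply the method of \citet{assouad} to the phases of the upper half of the
frequencies. Let $n=\lfloor K/2 \rfloor$, $J=\{n+1,\ldots,K\}$, and
$\phi \in (0,1]$. For $\tau \in \{0,1\}^J$, define $\theta^\tau \in \Theta_\beta$
by
\[\theta^\tau_k=\clower k^{-\beta} \text{ for } k \leq n, \qquad
\theta^\tau_k=\clower k^{-\beta}e^{i\phi\tau_k} \text{ for } k \in J.\]
For $k \in J$, let $h_k$ be the maximum of
$H(p_{\theta^\tau},p_{\theta^{\tau'}})$ over pairs $\tau,\tau'$ that differ only
in coordinate $k$. The following bound is proved in Appendix \ref{app:lower}.

\begin{Lemma}\label{lem:hellinger}
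The inequality $\sum_{k \in J} h_k^2 \leq CR^2\phi^2/v$ holds with $v=\sigma^2$.
If $\sigma^2 \geq c_0R^2$, then it also holds with $v=\sigma^6/(Kr^4)$.
\end{Lemma}

\begin{proof}[Proof of Theorems \ref{thm:high} and \ref{thm:low}, lower bounds]
We must show $\Risk \geq c\min(Kv/N,R^2)$ for the two values of $v$ in Lemma
\ref{lem:hellinger}.

Let $\theta=\theta^\tau$ and $\theta'=\theta^{\tau'}$. These agree in their first
$n \geq K/3$ coordinates. So for every $a$, the two parts of Lemma
\ref{lem:orbit} give
$\|g(a)\theta-\theta'\| \geq cR\,\omega(a) \geq c'\|g(a)\theta-\theta\|$. By the
triangle inequality, $\|\theta-\theta'\| \leq C\|g(a)\theta-\theta'\|$.
Minimizing over $a$,
\begin{equation}\label{eq:hamming}
d(\theta^\tau,\theta^{\tau'})^2 \geq c\|\theta^\tau-\theta^{\tau'}\|^2
\geq c'r^2\phi^2\,\#\{k:\tau_k \neq \tau_k'\}.
\end{equation}

Given any estimator $\hat\theta$, let $\theta^{\hat\tau}$ be a vertex nearest to
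it in $d$. Then $d(\theta^{\hat\tau},\theta^\tau) \leq
2d(\hat\theta,\theta^\tau)$ for all $\tau$. Draw $\tau$ uniformly at random.
Pairing the vertices that differ only in coordinate $k$, and using the total
variation bound for testing within each pair, we get
$\P[\hat\tau_k \neq \tau_k] \geq \frac12(1-\sqrt N h_k)$. With
(\ref{eq:hamming}) and Cauchy--Schwarz, this yields
\[\Risk \geq cr^2\phi^2\sum_{k \in J}(1-\sqrt N h_k)
\geq cr^2\phi^2\bigg(|J|-\Big(|J|\,N\sum_{k \in J}h_k^2\Big)^{1/2}\bigg).\]
Choose $\phi^2=\min(1,c'Kv/(NR^2))$ for a small constant $c'$. Lemma
\ref{lem:hellinger} then gives $N\sum_k h_k^2 \leq K/8 \leq |J|/4$. Hence
$\Risk \geq cR^2\phi^2$, which is the required bound.
\end{proof}

\appendix

\section{Proof for the method-of-moments tests}\label{app:high}

\begin{proof}[Proof of Lemma \ref{lem:stability}]
Write $\rho_{k,l}=|u_ku_l-u_{k+l}|$, $D=\sum_\cI \rho_{k,l}^2$, and
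$D_\beta=\sum_\cI k^{-2\beta}\rho_{k,l}^2$. Note that $r^2D \leq D_\beta$.

\medskip\noindent
{\bf Closing the interval into a cycle.} Let $q=K+1$ and $\zeta_l=u_lu_{q-l}$
for $1 \leq l \leq K$. For $l<m$, comparing both $\zeta_l$ and $\zeta_m$ with
$u_lu_{m-l}u_{q-m}$ gives
\[|\zeta_l-\zeta_m| \leq \rho_{m-l,q-m}+\rho_{l,m-l}.\]
Each of the two index pairs on the right lies in $\cI$ and determines $(l,m)$.
Thus $\sum_{l,m}|\zeta_l-\zeta_m|^2 \leq 8D$, and some $m$ satisfies
$\sum_l |\zeta_l-\zeta_m|^2 \leq 8D/K$. Replacing every $u_k$ by $u_ke^{-ikb}$
changes neither $\rho_{k,l}$ nor the claim, and it multiplies every $\zeta_l$ by
$e^{-iqb}$. We may therefore assume $\zeta_m=1$.

Set $u_0=1$, and regard $u$ as a function on $\Z_q=\{0,\ldots,K\}$. The defect
$|u_ku_l-u_{k+l \bmod q}|$ is $0$ if $kl=0$, is $\rho_{k,l}$ on $\cI$, and is
$|\zeta_l-1|$ if $k+l=q$. If $j=k+l-q \geq 1$, then comparing with
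$u_ju_{q-l}u_l$ gives
\[|u_ku_l-u_j| \leq \rho_{j,q-l}+|\zeta_l-1|,\]
where $(j,q-l) \in \cI$ determines $(k,l)$. Altogether,
\begin{equation}\label{eq:cyclic}
\sum_{k,l \in \Z_q}|u_ku_l-u_{k+l \bmod q}|^2 \leq
D+2D+2K\sum_{l=1}^K|\zeta_l-1|^2 \leq 19D.
\end{equation}

\medskip\noindent
{\bf The linearity test.} Expand $u_k=\sum_\chi \hat u(\chi)\chi(k)$ in the
characters of $\Z_q$, so that $\sum_\chi|\hat u(\chi)|^2=1$. By orthogonality,
\[\frac{1}{q^2}\sum_{k,l \in \Z_q}|u_ku_l-u_{k+l \bmod q}|^2
=2-2\sum_\chi |\hat u(\chi)|^2\Re\hat u(\chi)
\geq \min_\chi\big(2-2\Re\hat u(\chi)\big)
=\min_\chi \frac1q\sum_{k \in \Z_q}|u_k-\chi(k)|^2.\]
Write the minimizing character as $\chi(k)=e^{ika}$, and set
$x_k=|u_k-e^{ika}|$. Then (\ref{eq:cyclic}) gives
\begin{equation}\label{eq:unweighted}
\sum_{k=1}^K x_k^2 \leq 19D/K.
\end{equation}

\medskip\noindent
{\bf Restoring the weights.} Let $n=\lfloor K/2 \rfloor \geq K/3$. For $k>n$ we
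have $k^{-2\beta} \leq 2r^2$, so by (\ref{eq:unweighted}) these terms contribute
at most $38D_\beta/K$ to $\sum_k k^{-2\beta}x_k^2$. For $k,l \leq n$, the
triangle inequality gives $x_k \leq \rho_{k,l}+x_l+x_{k+l}$. Squaring, averaging
over $l \leq n$, and using (\ref{eq:unweighted}),
\[x_k^2 \leq \frac3n\bigg(\sum_{l \leq n}\rho_{k,l}^2+\frac{38D}{K}\bigg).\]
Multiply by $k^{-2\beta}$ and sum over $k \leq n$. Since
$\sum_k k^{-2\beta} \leq CKr^2$, the result is at most
$C(D_\beta+r^2D)/K \leq 2CD_\beta/K$.
\end{proof}

\section{Proof for the alignment tests}\label{app:low}

\begin{proof}[Proof of Lemma \ref{lem:align}]
Let the true parameter be $\theta \in \{s,t\}$. Condition on $\alpha$, and write
$\mu=g(\alpha)\theta$. By Lemma \ref{lem:orbit} and the choice of $M$, some
$b \in G$ gives a point $\nu_0=g(b)\theta$ with $\|\nu_0-\mu\| \leq C_2\sigma$,
for a constant $C_2>0$.

Consider a candidate $\nu=g(a)\theta'$ with $a \in G$ and $\theta' \in \{s,t\}$,
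and put $x=\|\nu-\mu\|$. If $\nu$ is a candidate nearest to $z$, then
$\|z-\nu\| \leq \|z-\nu_0\|$, that is,
\[2\sqrt3\sigma\langle \eta,\nu-\nu_0 \rangle \geq x^2-\|\nu_0-\mu\|^2.\]
When $x \geq 2C_2\sigma$, the right side is at least $3x^2/4$ and
$\|\nu-\nu_0\| \leq 3x/2$, so this event has probability at most
$e^{-x^2/96\sigma^2}$. For every $x$, its probability is thus at most
$Ce^{-x^2/96\sigma^2}$.

Next, $\|\nu-g(a)\theta\|=\|\theta'-\theta\|=d(\theta',\theta) \leq x$. Hence
$2x \geq \|g(a)\theta-\mu\| \geq cR\,\omega(\alpha-a)$, by Lemma \ref{lem:orbit}
with $n=K$. Summing over the two choices of $\theta'$, we obtain for a constant
$c_2>0$ that
\[\P_\theta[\hat\alpha=a \mid \alpha] \leq
Ce^{-2c_2R^2\omega(\alpha-a)^2/\sigma^2}.\]
Take $C_1 \geq \max(2/c_2,1/\log 2)$. Then $\sigma \leq R$, so
$M \leq 2KR/\sigma$ and the grid spacing is at least $\sigma/(KR)$. Separating
the angles with $\omega(\alpha-a)<1$ from the rest,
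\[\E_\theta\Big[e^{c_2R^2\omega(\Delta)^2/\sigma^2}\,\Big|\,\alpha\Big]
\leq C\sum_{a \in G}e^{-c_2R^2\omega(\alpha-a)^2/\sigma^2}
\leq C\sum_{j \geq 0}e^{-c_2j^2}+\frac{CKR}{\sigma}e^{-c_2R^2/\sigma^2}.\]
The last term is at most $C'Ke^{-c_2R^2/2\sigma^2} \leq C'$, because
$R^2/\sigma^2 \geq C_1\log K$. So $\E_\theta
e^{c_2R^2\omega(\Delta)^2/\sigma^2} \leq C$. By Jensen's inequality, decreasing
$c_2$ by a constant factor reduces this bound to $2$.
\end{proof}

\section{Proof for the minimax lower bounds}\label{app:lower}

\begin{proof}[Proof of Lemma \ref{lem:hellinger}]
Let $\theta,\theta'$ be vertices that differ only in coordinate $k \in J$, with
$\theta_k=e^{i\phi}\theta_k'$. Since $k>K/2$, we have
$\|\theta-\theta'\| \leq Cr\phi$. So (\ref{eq:shift}) gives
$h_k^2 \leq Cr^2\phi^2/\sigma^2$, which proves the first claim.

Now suppose $\sigma^2 \geq c_0R^2$. Then $A=\|\theta\|^2/\sigma^2$, which is the
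same for all vertices, is bounded by a constant. Let $\E_0$ denote expectation
under pure noise, $y=\sigma\eps$. The likelihood ratio of $p_\theta$ to this law
is
\[\ell_\theta(y)=e^{-A/2}\int_{-\pi}^{\pi}
e^{\langle y,g(a)\theta \rangle/\sigma^2}\frac{\der a}{2\pi} \geq e^{-A/2},\]
by Jensen's inequality and $\int g(a)\,\der a=0$. It follows that
$H(p_\theta,p_{\theta'})^2 \leq C\,\E_0(\ell_\theta-\ell_{\theta'})^2$.

Set $b_j=|\theta_{|j|}|^2/2\sigma^2$ for $1 \leq |j| \leq K$, so that
$\sum_j b_j=A$. Then $\langle g(a)\theta,\theta' \rangle/\sigma^2$ is the
trigonometric polynomial $\sum_j b_je^{ija}$ with its terms $j=\pm k$ multiplied
by $e^{\pm i\phi}$. Using the Gaussian moment generating function, and then
expanding the exponential,
\[\E_0[\ell_\theta\ell_{\theta'}]=\int_{-\pi}^\pi
e^{\langle g(a)\theta,\theta' \rangle/\sigma^2}\frac{\der a}{2\pi}
=\sum_{m \geq 0}\frac{1}{m!}\sum_{j_1+\cdots+j_m=0}
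b_{j_1}\cdots b_{j_m}\cos(\phi N_k),\]
where $N_k=\#\{i:j_i=k\}-\#\{i:j_i=-k\}$. The same formula with $\phi=0$ gives
$\E_0\ell_\theta^2$ and $\E_0\ell_{\theta'}^2$. Zero-sum tuples with $m \leq 2$
have $N_k=0$, and $2-2\cos x \leq x^2$. Hence
\[h_k^2 \leq C\phi^2\sum_{m \geq 3}\frac{1}{m!}\sum_{j_1+\cdots+j_m=0}
b_{j_1}\cdots b_{j_m}N_k^2.\]

Sum this over $k \in J$, using $\sum_{k \in J}N_k^2 \leq m\,\#\{i:|j_i|>n\}$. For
each of the $m$ positions $i$, the index $j_i$ is determined by the other $m-1$
indices, and $b_{j_i} \leq Cr^2/\sigma^2$ when $|j_i|>n$. Therefore
\[\sum_{k \in J}h_k^2 \leq \frac{C\phi^2r^2}{\sigma^2}
\sum_{m \geq 3}\frac{m^2A^{m-1}}{m!} \leq \frac{C'\phi^2r^2A^2}{\sigma^2}
\leq C''R^2\phi^2 \cdot \frac{Kr^4}{\sigma^6},\]
where we used that $A$ is bounded, $A \leq CR^2/\sigma^2$, and $R^2=Kr^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Assouad(1983)]{assouad}
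P.~Assouad. Deux remarques sur l'estimation.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 296:1021--1024, 1983.

\bibitem[Bandeira et~al.(2014)]{bcsz}
A.~S. Bandeira, M.~Charikar, A.~Singer, and A.~Zhu. Multireference alignment
using semidefinite programming. In \emph{Innovations in Theoretical Computer
Science}, 2014.

\bibitem[Bandeira et~al.(2020)]{bnr}
A.~S. Bandeira, J.~Niles-Weed, and P.~Rigollet. Optimal rates of estimation for
multi-reference alignment. \emph{Math. Stat. Learn.}, 2:25--75, 2020.
arXiv:1702.08546.

\bibitem[Bellare et~al.(1996)]{bchks}
M.~Bellare, D.~Coppersmith, J.~H{\aa}stad, M.~Kiwi, and M.~Sudan. Linearity
testing in characteristic two. \emph{IEEE Trans. Inform. Theory},
42:1781--1795, 1996.

\bibitem[Bendory et~al.(2018)]{bendory}
T.~Bendory, N.~Boumal, C.~Ma, Z.~Zhao, and A.~Singer. Bispectrum inversion with
application to multireference alignment. \emph{IEEE Trans. Signal Process.},
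66:1037--1050, 2018.

\bibitem[Birg\'e(1983)]{birge83}
L.~Birg\'e. Approximation dans les espaces m\'etriques et th\'eorie de
l'estimation. \emph{Z. Wahrsch. Verw. Gebiete}, 65:181--237, 1983.

\bibitem[Birg\'e(2006)]{birge06}
L.~Birg\'e. Model selection via testing: an alternative to (penalized) maximum
likelihood estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.},
42:273--325, 2006.

\bibitem[Blum et~al.(1993)]{blr}
M.~Blum, M.~Luby, and R.~Rubinfeld. Self-testing/correcting with applications to
numerical problems. \emph{J. Comput. System Sci.}, 47:549--595, 1993.

\bibitem[Burudgunte et~al.(2026)]{bvw}
A.~Burudgunte, P.~Valiant, and H.~Wang. Quasipolynomial trace reconstruction.
arXiv:2607.04073, 2026.

\bibitem[Catoni(2012)]{catoni}
O.~Catoni. Challenging the empirical mean and empirical variance: a deviation
study. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 48:1148--1185, 2012.

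\bibitem[Doss et~al.(2023)]{doss}
N.~Doss, Y.~Wu, P.~Yang, and H.~H. Zhou. Optimal estimation of high-dimensional
Gaussian location mixtures. \emph{Ann. Statist.}, 51, 2023. arXiv:2002.05818.

\bibitem[Dou et~al.(2022)]{dfz}
Z.~Dou, Z.~Fan, and H.~H. Zhou. Rates of estimation for high-dimensional
multi-reference alignment. arXiv:2205.01847, 2022.

\bibitem[Le~Cam(1973)]{lecam}
L.~Le~Cam. Convergence of estimates under dimensionality restrictions.
\emph{Ann. Statist.}, 1:38--53, 1973.

\bibitem[Leiner et~al.(2021)]{leiner}
J.~Leiner, B.~Duan, L.~Wasserman, and A.~Ramdas. Data fission: splitting a
single data point. arXiv:2112.11079, 2021.

\bibitem[Moore and Russell(2010)]{moore}
C.~Moore and A.~Russell. Approximate representations and approximate
homomorphisms. arXiv:1009.6230, 2010.

\bibitem[Nemirovski(2000)]{nemirovski}
A.~Nemirovski. Topics in non-parametric statistics. In \emph{Lectures on
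Probability Theory and Statistics (Saint-Flour, 1998)}, Lecture Notes in
Mathematics 1738. Springer, 2000.

\bibitem[Perry et~al.(2019)]{perry}
A.~Perry, J.~Weed, A.~S. Bandeira, P.~Rigollet, and A.~Singer. The sample
complexity of multireference alignment. \emph{SIAM J. Math. Data Sci.},
1:497--517, 2019.

\bibitem[Romanov et~al.(2021)]{romanov}
E.~Romanov, T.~Bendory, and O.~Ordentlich. Multi-reference alignment in high
dimensions: sample complexity and phase transition. \emph{SIAM J. Math. Data
Sci.}, 3:494--523, 2021.

\bibitem[Vershynin(2018)]{vershynin}
R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press,
2018.

\end{thebibliography}

\end{document}
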